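\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\dem}{\noindent{\sl Proof.} }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\UC}{\mathcal U}
\newcommand{\SC}{\mathcal S}
\newcommand{\GC}{\mathcal G}
\newcommand{\EC}{\mathcal E}
\newcommand{\GG}{\mathfrak G}
\newcommand{\pG}{\mathfrak p}
\newcommand{\qG}{\mathfrak q}
\newcommand{\mG}{\mathfrak m}
\newcommand{\aG}{\mathfrak a}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
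\DeclareMathOperator{\Coker}{Coker}

\title{Global Units modulo Special Units:\\ Iwasawa's theorem in every $\Z_p^d$-extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Iwasawa's formula gives the exact orders of the $p$-class groups high up in any $\Z_p$-extension, and Cuoco and Monsky extended it to $\Z_p^d$-extensions. Belliard proved an analogue, up to a bounded factor, for units modulo circular units in the cyclotomic $\Z_p$-extension of a real abelian field, with $p$ odd. We prove the full analogue for every number field, every prime $p$, every $\Z_p^d$-extension and every family of units generated by norm coherent sequences along finitely many subtowers. For $d=1$ the formula is exact, and for families of finite index our hypothesis is necessary as well as sufficient. For $d\geq2$ we obtain three terms, with an error that cannot be improved in general. Neither Leopoldt's conjecture, nor an index formula, nor a Main Conjecture is used.
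\end{abstract}

\section{Introduction}

Fix a prime $p$, possibly $2$, a number field $K$, and a Galois extension $K_\infty/K$ with group $\Ga\cong\Z_p^d$, $d\geq1$. Put $\La=\Z_p[[\Ga]]$ and $\Ga_n=\Ga^{p^n}$, and let $K_n$ be the fixed field of $\Ga_n$. Consider finite $\Z_p[\Ga/\Ga_n]$-modules $M_n$ linked by norm maps, whose inverse limit is a finitely generated torsion $\La$-module with structural invariants $\mu$ and $\la$. One would like to have, for some real constant $\nu$,
\begin{equation}\tag{I}
\ord_p\#M_n=(\mu p^n+\la n+\nu)\,p^{(d-1)n}+O(np^{(d-2)n}).
\end{equation}
For $d=1$ the error tends to zero, so (I) says that $\#M_n=p^{\mu p^n+\la n+\nu}$ for all large $n$. The $p$-class groups $X_n$ satisfy (I) in every tower. This is due to Iwasawa for $d=1$, and to Cuoco and Monsky \cite{CM,Mo2} in general.

This paper deals with the unit class groups $U_n/C_n$, where $U_n$ is the $p$-completed unit group of $K_n$ and $C_n$ is a submodule of special units. Belliard \cite[Theorem 5.3]{Be} treated the case where $p$ is odd, $K$ is real abelian, $K_\infty/K$ is cyclotomic and $C_n$ is Sinnott's group of circular units. He proved by descent that $\ord_p[U_n:C_n]=\mu p^n+\la n+O(1)$, with the invariants of $U_\infty/C_\infty$, and likewise for semi-local units modulo circular units. His argument avoids the Main Conjecture, but it rests on Leopoldt's conjecture and on Coleman's morphism. He suggested carrying it to settings where the Main Conjecture is open.

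We shall see that the only property of circular units that matters is the way they are generated. Call a family $(C_n)$ \emph{of finite type} if it is generated by norm coherent sequences along finitely many subextensions of $K_\infty/K$, finite or infinite (see \S\ref{sunits}). Circular units and elliptic units are of this kind. Our main result, theorem \ref{main}, states that \emph{for every $K$, $p$ and $K_\infty$, and every family of finite type, the torsion subgroups of the $U_n/C_n$ satisfy} (I), \emph{and so do their semi-local counterparts}. When $d=1$, theorem \ref{descent} also describes these groups, and theorem \ref{converse} shows that the hypothesis cannot be weakened: a family of finite index satisfies Belliard's estimate if and only if it is of finite type. We say nothing about the values of $\la$ and $\mu$, and the layer from which the exact formula holds is not made effective.

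For circular units and odd $p$, the descent kernels and cokernels were determined by Nguyen Quang Do and Lescop \cite{NL}. Vauclair \cite{Va} recovered their results, largely without Leopoldt's conjecture, from a general theory of normic systems. For circular units an exact formula for $[U_n:C_n]$ can also be read from Sinnott's index formula \cite{Si}. Vigui\'e \cite{Vi} adapted Belliard's argument to elliptic units, for a split prime $p$ and the tower ramified at only one of its two factors. In \S\ref{sappl} we treat elliptic units for all $p$ and all towers abelian over the imaginary quadratic field.

The proof has two steps. We first construct a $\La$-module $E$ such that, at \emph{every} finite layer, the unit class group is the torsion subgroup of the coinvariants of $E$. This module need not be torsion, whereas the estimates of \cite{CM,Mo2} require a torsion module and ranks $O(p^{(d-2)n})$ at finite level. For arbitrary modules and odd $p$, Liang and Lim \cite{LL} obtained the term $\mu p^{dn}$. The second step, theorem \ref{algebra}, gives all of (I) for an arbitrary finitely generated module. For $d=1$ the inverse limit $\GG(E)$ which occurs there was studied by Lee \cite{Le}, in connection with Tate--Shafarevich groups.

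The following notations are used throughout. Modules are written additively.
\begin{itemize}
\item[] A \emph{layer} is a finite extension $F$ of $K$ inside $K_\infty$. We put $\Ga_F=\Gal(K_\infty/F)$ and $\La_F=\Z_p[\Gal(F/K)]$. The subscript $n$ stands for $K_n$, and $\infty$ for the inverse limit under norms.
\item[] $U_F=\mathcal O_F^\times\otimes\Z_p$, and $\UC_F$ is the product of the groups of principal units of the completions of $F$ above $p$.
\item[] $q=p^n$ and $\Omega=\La/p\La$.
\item[] $\tor A$ is the $\Z_p$-torsion submodule of $A$, $\len A$ is its length over $\Z_p$, and $A[f]$ is the kernel of $f$ on $A$.
\item[] A \emph{character} is a continuous homomorphism $\Ga\to\overline\Q_p^\times$ of finite order, extended to $\La$.
\item[] For $0\neq f\in\La$, $\mu(f)$ is the exponent of $p$ in $f$. The integer $\la(f)$ is the sum of the multiplicities, in $p^{-\mu(f)}f\bmod p$, of the distinct prime ideals $(\tau-1)$ of $\Omega$ with $\tau\in\Ga\setminus\Ga^p$. These are the $m_0$ and $l_0$ of \cite{CM}. The invariants of a torsion module are those of its characteristic series.
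\end{itemize}

\section{Consequences of the theorems of Cuoco and Monsky}\label{smonsky}

In \S\ref{smonsky} and \S\ref{skey} all $\La$-modules are finitely generated. A \emph{cyclotomic prime} is a prime element $\pi=\Phi_{p^j}(\tau)$ of $\La$, taken up to units, where $j\geq0$, $\tau\in\Ga\setminus\Ga^p$ and $\Phi_{p^j}$ is the cyclotomic polynomial. Its \emph{direction} is the closed subgroup generated by $\tau$. Modulo $p$ it is a power of $\tau-1$, and distinct directions give distinct primes $(\tau-1)$ of $\Omega$. We take the following results as known.

\begin{theo}\label{CM}
Let $0\neq f\in\La$ and let $N$ be a $\La$-module.
\begin{enumerate}
\item There is a product of cyclotomic primes which vanishes at every character $\chi$ with $\chi(f)=0$.
\item Let $S_n(f)$ be the sum of the $\ord_p\chi(f)$ over the characters of $\Ga/\Ga_n$ with $\chi(f)\ne0$. Then $S_n(f)=(\mu(f)q+\la(f)n+O(1))q^{d-1}$. For large $n$ it is a polynomial in $q$ and $n$, of degree at most $1$ in $n$.
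\item There is a constant $c$ such that $p^{dn+c}$ kills $\tor N_{\Ga_n}$ for all $n$.
\end{enumerate}
\end{theo}
Assertion 1 is contained in \cite[Theorem 2.6]{Mo1}, assertion 2 is \cite[Theorem 1.7]{CM} together with \cite[Theorem 5.6]{Mo1}, and assertion 3 is \cite[Theorem 2.8]{CM}.

Let $\SC$ be the multiplicative set of non-zero elements of $\La$ without cyclotomic prime factor.

\begin{lem}\label{pid}
The ring $\SC^{-1}\La$ is a principal ideal domain, whose prime elements are the cyclotomic primes. In particular pseudo-null modules are $\SC$-torsion.
\end{lem}
\dem The ring is factorial with these prime elements. It suffices to show that no prime ideal contains two of them, $\pi$ and $\pi'$, for then every prime ideal is principal. Consider the elements $\pi+p^k\pi'$, $k\geq1$. Reduction modulo $p$ shows that only finitely many cyclotomic primes can divide any of them. No cyclotomic prime divides two of them, since it would divide both $\pi'$ and $\pi$. Hence one of these elements lies in $\SC$. \qed

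We need a language for error terms. For real sequences write $a_n\equiv b_n$ if $a_n-b_n=O(nq^{d-2})$, and $a_n\sim b_n$ if $a_n-b_n\equiv\alpha q^{d-1}$ for some real constant $\alpha$. For a torsion module $N$ put
$$[N]=(\mu(N)q+\la(N)n)q^{d-1}.$$
This is additive in exact sequences, and (I) reads $\len M_n\sim[M_\infty]$.

A sequence $A=(A_n)$ of finitely generated $\Z_p$-modules is \emph{negligible} if $A_n$ has $O(q^{d-2})$ generators. For $d=1$ this means that $A_n=0$ for large $n$. Negligible sequences form a Serre subcategory, and $\approx$ denotes isomorphism in the quotient category.

We say that $A$ is \emph{almost finite} if $(p^{cn}A_n)$ is negligible for some integer $c\geq1$, and we then put $\ell(A)=\len(A_n/p^{cn}A_n)$. Almost finite sequences are stable under subobjects, quotients and extensions. Modulo $\equiv$, the function $\ell$ is independent of $c$ and vanishes on negligible sequences. It is also additive: for $A'\subset A$, the kernel of $A'_n/p^{cn}\to A_n/p^{cn}$ is killed by $p^{cn}$ and is a subquotient of $p^{cn}A_n$. Thus $\ell$ is additive on exact sequences of the quotient category. By 3 of theorem \ref{CM}, $\tor N_{\Ga_n}$ is almost finite and $\ell(\tor N_{\Ga_n})\equiv\len\tor N_{\Ga_n}$.

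Write $H_j(N)$ for the sequence $H_j(\Ga_n,N)$. Call $N$ \emph{thin} if $N_\pG=0$ for every prime $\pG\ni p$ of height at most $2$. This means that $N/pN$ is zero or has Krull dimension at most $d-2$. Thin modules are pseudo-null. A pseudo-null module without $p$-torsion is thin, since the minimal primes of its support do not contain $p$.

\begin{lem}\label{thin}\
\begin{enumerate}
\item If $\dim N/pN\leq s$, then $H_j(\Ga_n,N)$ has $O(q^s)$ generators for all $j$. In particular thin modules have negligible homology.
\item For every $N$ and $j\geq2$ we have $H_j(N)\approx0$. Hence $H_1$ is left exact modulo negligible sequences.
\end{enumerate}
\end{lem}
\dem If $N$ has no $p$-torsion, $H_j(N)/p$ embeds in $H_j(N/p)$. Filtering $\tor N$, we are therefore reduced for 1 to the case $pN=0$. Let $\gamma_1,\dots,\gamma_d$ be a basis of $\Ga$ and $x_i=\gamma_i-1\in\Omega$. Then $H_*(\Ga_n,N)$ is the Koszul homology of $N$ for $x^q=(x_1^q,\dots,x_d^q)$. Denote by $L(z)$ the total length of the Koszul homology for a sequence $z$. Adjoining an element to $z$ at most doubles $L(z)$, and doubles it exactly if the element lies in the ideal $(z)$. Moreover $L(ab,z)\leq L(a,z)+L(b,z)$. Choose non-units $y_1,\dots,y_s\in\Omega$ with $N/(y)N$ finite. As $y_i^q\in(x^q)$, we get
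$$L(x^q)\leq L(x^q,y^q)\leq2^dL(y^q)\leq2^dq^sL(y).$$

For 2, filter $N$ by quotients of $\La$ by prime ideals. Each of these is thin or has one of the forms $\La$, $\La/f$, $\Omega/g$. Since $\La$ and $\Omega$ have no higher homology, the last three have none in degrees $j\geq2$. \qed

\begin{prop}\label{euler}\
\begin{enumerate}
\item Let $f\in\SC$, and let $J_f$ be the ideal of elements vanishing at all characters $\chi$ with $\chi(f)=0$. Then $\La/J_f$ is pseudo-null and $H_1(\La/f)\approx0$.
\item Let $N$ be $\SC$-torsion. Then $H_0(N)$ and $H_1(N)$ are almost finite, and
$$\varepsilon(N):=\ell(H_0(N))-\ell(H_1(N))\sim[N].$$
If $N$ is pseudo-null, then $\varepsilon(N)\equiv0$.
\end{enumerate}
\end{prop}
\dem The ideal $J_f$ contains $f$ and, by 1 of theorem \ref{CM}, an element prime to $f$. So $\La/J_f$ is pseudo-null. It has no $p$-torsion, hence is thin. The rank of $(\La/J_f)_{\Ga_n}$ is the number of characters of $\Ga/\Ga_n$ which kill $f$, and this number is therefore $O(q^{d-2})$. It is also the rank of $\La_n/f$ and of the free module $H_1(\Ga_n,\La/f)=\La_n[f]$. This proves 1. With 3 of theorem \ref{CM}, it also shows that $H_0(\La/f)$ is almost finite.

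Let $\eta\in\La_n[1/p]$ be the idempotent of the characters which do not kill $f$. The surjection $\La_n/f\to\eta\La_n/f\La_n$ has negligible kernel, namely the image of $\La_n[f]$, and its target has length $S_n(f)$. This target is killed by $p^{2dn+c}$, because $q^d\eta\in\La_n$ has torsion image in $\La_n/f$. Hence $\varepsilon(\La/f)\equiv S_n(f)\sim[\La/f]$.

For $0\ne g\in\Omega$, the groups $H_1(\Omega/g)$ and $H_0(\Omega/g)$ are the kernel and the cokernel of $g$ on the finite group $\La_n/p$, so $\varepsilon(\Omega/g)\equiv0$. Thin modules also have $\varepsilon\equiv0$. Now 2 follows by filtering $N$ as before, since $\varepsilon$ is additive by lemma \ref{thin}. \qed

\section{From units to coinvariants}\label{sunits}

The letter $V$ will stand for either $U$ or $\UC$. For an intermediate field $L$ of $K_\infty/K$, finite over $K$ or not, let $V_L$ be the group of norm coherent sequences $u=(u_F)$, where $u_F\in V_F$ and $F$ runs over the layers contained in $L$.

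\medskip
\noindent{\bf Definition:} A family of submodules $C_F\subset V_F$, indexed by the layers, is \emph{of finite type} if there are finitely many intermediate fields $L$ and subsets $\Theta_L\subset V_L$ such that, for every layer $F$, the $\La$-module $C_F$ is generated by all the $u_{F\cap L}$ with $u\in\Theta_L$.
\medskip

Such a family is stable under norms and inclusions. The image in $\UC$ of a family of finite type in $U$ is again of finite type. We put
$$B_F=\tor(V_F/C_F),\qquad B_\infty=\varprojlim B_n.$$
If the $C_F$ have finite index, then $B_F=V_F/C_F$ and, by compactness, $B_\infty=V_\infty/C_\infty$.

For a $\La$-module $N$ and layers $F\subset F'$, there is a projection $N_{\Ga_{F'}}\to N_{\Ga_F}$ and a trace $N_{\Ga_F}\to N_{\Ga_{F'}}$, given by the sum of the elements of $\Gal(F'/F)$. We call a family of $\La$-linear maps into the $N_{\Ga_F}$ \emph{compatible} if it turns norms into projections, and extension maps into traces.

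\begin{lem}\label{embed}
There are a finitely generated $\La$-module $M$ and compatible injections $V_F\to M_{\Ga_F}$ whose cokernels are $\Z_p$-torsion free.
\end{lem}
\dem Take first $V=U$. Let $\GC$ be the Galois group of the maximal extension of $K$ unramified outside $p$ and infinity. Let it act on $\La$ and on the $\La_F$ through $\rho(g)=\kappa(g)\bar g^{-1}\in\La^\times$, where $\kappa$ is the cyclotomic character and $\bar g$ is the image of $g$ in $\Ga$. Denote the resulting modules by $\La(1)$ and $\La_F(1)$. Shapiro's lemma and Kummer theory give
$$H^1(\GC,\La_F(1))\cong U'_F:=\mathcal O_F[1/p]^\times\otimes\Z_p,$$
with norms and inclusions induced by the projections and traces between the $\La_F$. The quotient $U'_F/U_F$ is torsion free.

A cocycle $z$ defines a homomorphism $(z,\rho)\colon\GC\to\La_F\rtimes\La_F^\times$, under which the subgroup fixing $K(\zeta_p)$ has pro-$p$ image. So $z$ factors through the Galois group over $K$ of the maximal pro-$p$-extension of $K(\zeta_p)$ unramified outside $p$ and infinity. This group has finitely many topological generators $g_1,\dots,g_r$. The map $z\mapsto(z(g_i))_i$ embeds the cocycles in $\La_F^r$. Its cokernel is torsion free: if all $z(g_i)$ lie in $p\La_F$, then so do all values of $z$, and $z/p$ is a cocycle. The coboundaries are the multiples of the vector $(\rho(g_i)-1)_i$. We may thus take $M=\La^r/\La(\rho(g_i)-1)_i$.

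For $V=\UC$, apply the same argument to the absolute Galois group of $K_v$ and sum over $v\mid p$. The role of $U'_F$ is then played by the $p$-completion of $\prod_{w\mid p}F_w^\times$. \qed

\begin{theo}\label{control}
For every family of finite type there are a finitely generated $\La$-module $E$ and compatible isomorphisms
$$B_F\cong\tor E_{\Ga_F}\quad\text{for all layers }F.$$
\end{theo}
\dem By lemma \ref{embed}, $V_L$ embeds in the noetherian module $M_{\Gal(K_\infty/L)}$. We may therefore assume that the family is generated by finitely many sequences $u_i\in V_{L_i}$, $1\leq i\leq s$. Put $D_i=\Gal(K_\infty/L_i)$ and lift $u_i$ to $c_i\in M$. In $M_{\Ga_F}$, the element $(u_i)_{F\cap L_i}$ is $c_i$ multiplied by the sum of the elements of $\Gal(F/F\cap L_i)$. This sum generates the ideal of invariants $\La_F^{D_i}$. Hence
$$C_F=\sum_i\La_F^{D_i}c_i\subset M_{\Ga_F}.$$
Choose topological generators $\sigma_{i1},\dots,\sigma_{id}$ of $D_i$, some of them possibly trivial, and put $\delta_i=(\sigma_{ij}-1)_j\in\La^d$. Define $E$ as the cokernel of
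$$\La^s\longrightarrow M\oplus(\La^d)^s,\qquad(x_i)\longmapsto\Big(\sum_ix_ic_i,\ x_1\delta_1,\dots,x_s\delta_s\Big).$$
An element $x\in\La_F$ satisfies $x\delta_i=0$ exactly when it is $D_i$-invariant. We therefore have an exact sequence
$$0\to M_{\Ga_F}/C_F\to E_{\Ga_F}\to\bigoplus_i\La_F^d/\La_F\delta_i\to0.$$
The last term is torsion free. Indeed, if $x\delta_i=py$, then $x$ is $D_i$-invariant modulo $p$. So $x=x'+px''$ with $x'$ invariant, and $y=x''\delta_i$. By lemma \ref{embed}, the modules $V_F/C_F\subset M_{\Ga_F}/C_F\subset E_{\Ga_F}$ thus have the same torsion. Compatibility holds because the second inclusion comes from a map $M\to E$. \qed

In particular $B_\infty\cong\GG(E)$, where for any finitely generated $N$ we put
$$\GG(N)=\varprojlim\tor N_{\Ga_n}=\{x\in N:\ x\text{ has torsion image in every }N_{\Ga_n}\}.$$

\section{Pseudo-null modules and descent defects}\label{skey}

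Two key lemmas account for the constant $\nu$. The first is a result of Hilbert--Kunz type. It goes back to Monsky \cite{Mo2}, as does the idea of comparing successive Frobenius twists; we include a proof.

\begin{lem}\label{key1}
If $P$ is pseudo-null, then $\ell(H_0(P))\sim0$ and $\ell(H_1(P))\sim0$.
\end{lem}
\dem By proposition \ref{euler} it suffices to treat $H_0$. As $P/\tor P$ is thin, we may assume that a power of $p$ kills $P$. Let $\varphi$ be the endomorphism of $\La$ induced by $\gamma\mapsto\gamma^p$. It is finite and lifts the Frobenius of $\Omega$. Let $P^{(m)}$ be $P$ with $\La$ acting through $\varphi^m$, so that $(P^{(m)})_{\Ga_n}=P_{\Ga_{n+m}}$. For $\pG\ni p$ we have $\varphi^{-1}(\pG)=\pG$, so $\varphi$ extends to $\La_\pG$, and $(P^{(m)})_\pG=(P_\pG)^{(m)}$.

The support of $P$ contains finitely many primes $\pG$ of height $2$. Choose $m\geq1$ with $\pG^mP_\pG=0$ for each of them. We claim that
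\begin{equation}\label{frob}
P^{(m+1)}_\pG\cong\big(P^{(m)}_\pG\big)^{\oplus p^{d-1}}.
\end{equation}
Put $R=\La_\pG/\pG^m\La_\pG$, with residue field $k$. Since $\La/\pG$ is finite over a power series ring in $d-1$ variables over $\mathbb F_p$, we have $[k:k^p]=p^{d-1}$. Let $O$ be a Cohen ring of $k$ and let $\psi\colon O\to O$ lift the Frobenius. By Cohen's theorem $R$ has a subring $\overline O=O/p^a$ with residue field $k$.

Let $x\in\La_\pG$. By Dwork's lemma on ghost components, there are $x_i\in\La_\pG$ such that $\varphi^j(x)=\sum_{i\leq j}p^ix_i^{p^{j-i}}$ for all $j$. Modulo $\pG^{j+1}$ this sum depends only on the residues of the $x_i$ in $k$. Choose $y_i\in\overline O$ with these residues. Then in $R$ we have
$$\varphi^m(x)=\sum_{i\leq m}p^iy_i^{p^{m-i}},\qquad
\varphi^{m+1}(x)=\sum_{i\leq m}p^i(y_i^p)^{p^{m-i}}=\sum_{i\leq m}p^i\psi(y_i)^{p^{m-i}}.$$
So $\varphi^m$ induces a homomorphism $\theta\colon\La_\pG\to\overline O$, and $\varphi^{m+1}$ induces $\psi\theta$. Now $P_\pG$ is a finite sum of $O$-modules $O/p^j$, and $\psi$ makes $O$ free of rank $p^{d-1}$ over itself. Restriction of scalars along $\psi$ therefore turns $P_\pG$ into $p^{d-1}$ copies of itself. Restricting further along $\theta$ gives (\ref{frob}).

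Localize at the complement of the union of these $\pG$. The modules become the direct sums of their localizations at the $\pG$. After clearing denominators, (\ref{frob}) thus gives a map $P^{(m+1)}\to(P^{(m)})^{\oplus p^{d-1}}$ with thin kernel and cokernel. By lemma \ref{thin}, the numbers $\alpha_n=q^{1-d}\len P_{\Ga_n}$ satisfy $\alpha_{n+1}-\alpha_n=O(n/q)$. Hence $\alpha_n=\alpha+O(n/q)$ for some $\alpha$. \qed

In the rest of this section $\om$ denotes a product of distinct cyclotomic primes.

\begin{lem}\label{exact}
On modules killed by $\om$, the functors $H_0$ and $H_1$ are exact modulo negligible sequences.
\end{lem}
\dem By the homology sequence and lemma \ref{thin}, it suffices to show that $H_0$ preserves injections. Write $\om=\prod_i\om^{(i)}$, grouping the factors by direction. A prime $\pG\ni p$ of height at most $2$ contains at most one $\om^{(i)}$. So, if $\om N=0$, the map $\bigoplus_iN[\om^{(i)}]\to N$ has thin kernel and cokernel. This reduces us to modules killed by $\tau^{p^e}-1$, where $\Ga=\tau^{\Z_p}\times\Ga'$.

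Such a module $N$ is finitely generated over $\La'=\Z_p[[\Ga']]$, and $N_{\Ga_n}=N_{\Ga'_n}$ for $n\geq e$. It remains to see that $H_1(\Ga'_n,N)$ is negligible. We may assume that $N=\La'/\pG$ with $\pG$ prime. If $\pG$ is $0$ or $(p)$, the group vanishes. Otherwise $\dim N/pN\leq d-2$, and we apply 1 of lemma \ref{thin} to $\Ga'$. \qed

Here is the second key lemma.

\begin{lem}\label{key2}
Let $h\colon N\to W$ have $\SC$-torsion kernel and cokernel, and assume that $W$ has no non-zero pseudo-null submodule. Then the kernel and the cokernel of $H_1(h)$ are almost finite, and both satisfy $\ell\sim0$. In particular, taking $W=0$, we have $\ell(H_1(N))\sim0$ for every $\SC$-torsion module $N$.
\end{lem}
\dem Let $P$ be the maximal pseudo-null submodule of $N$. By the structure theorem, $N/P$ embeds in a finite direct sum $Y$ of modules $\La$, $\La/f$ with $f\in\SC$, and $\La/\pi^a$ with $\pi$ cyclotomic. Choose $\om$ divisible by all these $\pi$ and such that $N[\om]$ is as large as possible. We claim that
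\begin{equation}\label{h1}
H_1(N[\om])\oplus H_1(\om P)\approx H_1(N).
\end{equation}

First, $H_1(Y[\om])\approx H_1(Y)$. For the summands $\La$ and $\La/f$ both sides are negligible, by proposition \ref{euler}. For $\La/\pi^a$ the map is the inclusion $\La_n[\pi]\subset\La_n[\pi^a]$, which is an equality because $\La_n$ is reduced. Hence $H_1(Y)\to H_1(Y/Y[\om])$ is zero in the quotient category. Let $N'=\{x\in N:\om x\in P\}$ be the kernel of $N\to Y/Y[\om]$. Left exactness gives $H_1(N')\approx H_1(N)$.

To get (\ref{h1}) we check that $N[\om]\oplus\om P\to N'$ is an isomorphism at each prime $\pG\ni p$ of height at most $2$. If $\om\notin\pG$, both sides localize to $P_\pG$. If $\om\in\pG$, then $\pG=(p,\tau-1)$ contains infinitely many cyclotomic primes. As $P_\pG$ has finite length, it is killed by a product $\om'$ of distinct cyclotomic primes which do not divide $\om$. By maximality $N'_\pG\subset N[\om\om']_\pG=N[\om]_\pG$, and in particular $\om P_\pG=0$. This proves (\ref{h1}).

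Enlarging $\om$, we also have $H_1(W[\om])\approx H_1(W)$. The map $h$ kills $\om P$. The kernel $P'$ and the cokernel $P''$ of $N[\om]\to W[\om]$ are $\SC$-torsion and killed by $\om$, hence pseudo-null. By lemma \ref{exact},
$$\Ker H_1(h)\approx H_1(P'\oplus\om P),\qquad\Coker H_1(h)\approx H_1(P''),$$
and lemma \ref{key1} concludes the proof. \qed

\section{Iwasawa's theorem for unit classes}

\begin{theo}\label{algebra}
For every finitely generated $\La$-module $E$, the module $\GG(E)$ is torsion and $\len\tor E_{\Ga_n}\sim[\GG(E)]$.
\end{theo}
\dem By lemma \ref{pid} there is an exact sequence
$$0\to A\to E\xrightarrow{\ h\ }W\to Q\to0,\qquad W=\La^r\oplus\bigoplus_i\La/\pi_i^{a_i},$$
in which the $\pi_i$ are cyclotomic primes, $a_i\geq1$, and $A$, $Q$ are $\SC$-torsion. Put
$$W^\flat=\bigoplus_i\pi_i\La/\pi_i^{a_i}\La,\qquad E^\flat=h^{-1}(W^\flat),\qquad Q'=W/(hE+W^\flat).$$

We first treat $W$. Let $\pi=\Phi(\tau)$ with $\Phi=\Phi_{p^j}$, and let $n\geq j$. Then $(\La/\pi^a)_{\Ga_n}$ is a sum of $q^{d-1}$ copies of $\Z_p[X]/(\Phi^a,X^q-1)$. The torsion of this ring is the ideal generated by $\Phi$, which is isomorphic to $\Z_p[X]/(\Phi^{a-1},(X^q-1)/\Phi)$. Its length is
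$$(a-1)\sum_{\Phi(\zeta)=0}\ord_p\big(q/\Phi'(\zeta)\big)=(a-1)\la(\pi)\,n+\text{constant}.$$
Hence, for large $n$, $\tor H_0(W)$ is the image of $W^\flat$, and $\ell(\tor H_0(W))\sim[W^\flat]$.

We next compare $\GG(E)$ with the torsion module $E^\flat$. Since $(W/W^\flat)_{\Ga_n}$ is torsion free for large $n$, we have $\GG(E)\subset E^\flat$. Let $f\in\SC$ kill $A$ and $Q$, and let $x\in E^\flat$ and $y\in J_f$. For every character $\chi$, the element $yx$ vanishes in $E\otimes_{\La,\chi}\overline\Q_p$. If $\chi(f)=0$, this is because $\chi(y)=0$. Otherwise $h$ becomes an isomorphism after tensoring, and $W^\flat$ has zero image in $W\otimes_{\La,\chi}\overline\Q_p$. So $J_fE^\flat\subset\GG(E)$, and $E^\flat/\GG(E)$ is pseudo-null by proposition \ref{euler}. The exact sequence $0\to A\to E^\flat\to W^\flat\to Q\to Q'\to0$ now gives
\begin{equation}\label{char}
[\GG(E)]=[A]-[Q]+[W^\flat]+[Q'].
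\end{equation}

It remains to count. For a map with almost finite kernel and cokernel put $\ind=\ell(\Ker)-\ell(\Coker)$, which is additive under composition. The homology sequences of $0\to A\to E\to hE\to0$ and $0\to hE\to W\to Q\to0$ give
$$\ind H_0(h)-\ind H_1(h)\equiv\varepsilon(A)-\varepsilon(Q).$$
By proposition \ref{euler} and lemma \ref{key2}, it follows that $\ind H_0(h)\sim[A]-[Q]$. The same two results give $\ell(H_0(Q'))\sim[Q']$.

Let $T$ be the inverse image of $\tor H_0(W)$ in $H_0(E)$. For large $n$ we have an exact sequence
$$0\to\Ker H_0(h)\to T\to\tor H_0(W)\to H_0(Q)\to H_0(Q')\to0,$$
where $H_0(Q)=\Coker H_0(h)$. So $T$ is almost finite, and its free quotient $T/\tor H_0(E)$ is negligible. Therefore
\begin{align*}
\len\tor E_{\Ga_n}\equiv\ell(T)&\equiv\ind H_0(h)+\ell(\tor H_0(W))+\ell(H_0(Q'))\\
&\sim[A]-[Q]+[W^\flat]+[Q'].
\end{align*}
By (\ref{char}) this is the theorem. \qed

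Our main result is now at hand.

\begin{theo}\label{main}
Let $p$ be any prime, let $K_\infty/K$ be any $\Z_p^d$-extension of a number field, and let $(C_F)$ be a family of finite type in $V=U$ or $V=\UC$. Put $B_n=\tor(V_n/C_n)$. Then $B_\infty$ is a finitely generated torsion $\La$-module. Let $\mu$ and $\la$ be its structural invariants.
\begin{enumerate}
\item There is a real number $\nu$ such that
$$\ord_p\#B_n=(\mu p^n+\la n+\nu)\,p^{(d-1)n}+O(np^{(d-2)n}).$$
\item If $d=1$, then $\nu$ is an integer and $\#B_n=p^{\mu p^n+\la n+\nu}$ for all large $n$.
\end{enumerate}
\end{theo}
\dem Apply theorem \ref{algebra} to the module $E$ of theorem \ref{control}. For $d=1$ the integers $\ord_p\#B_n-\mu p^n-\la n$ converge to $\nu$, so they are eventually constant. \qed

\begin{itemize}
\item[]{\it Remark:} For $d\geq2$ the error term is optimal in any tower carrying a family $C\subset U$ of finite type and finite index, such as the elliptic units. Let $\aG=(\gamma_1-1-p,\gamma_2-1)$, with $\gamma_1,\gamma_2$ part of a basis of $\Ga$. The family $\aG C$ has the same two properties. The group $C_n/\aG C_n$ is a quotient of a fixed power of $\La_n/\aG$, so its length is $O(nq^{d-2})$. On the other hand, every non-trivial character of $\Ga/\Ga_n$ occurs in $C_n\otimes\overline\Q_p$, by Dirichlet's theorem. The determinant of $\gamma_1-1-p$ on the free quotient of $C_n/(\gamma_2-1)C_n$ then shows that this length is at least $(n+1)q^{d-2}-1$. So the error cannot be $o(nq^{d-2})$ for both $C$ and $\aG C$.
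\end{itemize}

\section{Descent kernels and cokernels, and a converse}

In this section $d=1$. Fix a generator $\gamma$ of $\Ga$, and put $\om_n=\gamma^{p^n}-1$ and $\nu_{m,n}=\om_m/\om_n$ for $m\geq n$. Let $Y_n$ and $Z_n$ be the kernel and the cokernel of the projection $B_\infty\to B_n$, $b\mapsto b_n$. The descent map $(B_\infty)_{\Ga_n}\to B_n$ has kernel $Y_n/\om_nB_\infty$, which we do not assume finite, and cokernel $Z_n$. Part 3 below is the analogue of a theorem of Grandet and Jaulent on ideal classes \cite{GJ}.

\begin{theo}\label{descent}
For a family of finite type in $U$ or $\UC$, the following hold for every large enough integer $e$.
\begin{enumerate}
\item For $m\geq n\geq e$, the map $\nu_{m,n}\colon Y_n/\om_nB_\infty\to Y_m/\om_mB_\infty$ and the extension map $Z_n\to Z_m$ are isomorphisms. In particular $Y_m=\nu_{m,n}Y_n$.
\item For $n\geq e$ there is an isomorphism of Galois modules
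$$B_n\cong(B_\infty\oplus B_e)/\{(\nu_{n,e}b,-b_e):b\in B_\infty\}.$$
\item If $\mu=0$, there are a finite group $G$ and integers $a_1,\dots,a_\la$ such that, as abelian groups, $B_n\cong G\oplus\bigoplus_{i=1}^\la\Z/p^{n+a_i}$ for all large $n$.
\end{enumerate}
\end{theo}
\dem Let $N'\subset N$ be finitely generated. The snake lemma identifies the kernel of $N'_{\Ga_n}\to N_{\Ga_n}$ with the cokernel of $N[\om_n]\to(N/N')[\om_n]$, and turns $\nu_{m,n}$ into the map induced by inclusion. Since $N$ is noetherian, $\nu_{m,n}$ is an isomorphism between these kernels once $n$ is large. Applied to $B_\infty=\GG(E)\subset E$, this gives the assertions on $Y_n$.

Put $\overline E=E/B_\infty$. The image of $B_\infty$ in $E_{\Ga_n}$ is finite, so $Z_n=\tor\overline E_{\Ga_n}$ and $\GG(\overline E)=0$. Thus $\overline E$ has no non-zero finite submodule, and embeds with finite index in an elementary module $W$. The maps $\overline E_{\Ga_n}\to W_{\Ga_n}$ have finite kernels, so $\GG(W)\cap\overline E=0$. Hence $\GG(W)$ is finite, and therefore zero. This forces $W$ to be a sum of modules $\La$ and $\La/\pi$ with $\pi$ cyclotomic. For large $n$, $W_{\Ga_n}$ is then torsion free and $Z_n=\Ker(\overline E_{\Ga_n}\to W_{\Ga_n})$. The first paragraph applies again, and 1 is proved.

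By 1, the natural map $B_\infty\oplus B_e\to B_n$ is onto. Let $(x,y)$ lie in its kernel. As $Z_e\to Z_n$ is injective, $y=-b_e$ for some $b\in B_\infty$. Then $x-\nu_{n,e}b\in Y_n=\nu_{n,e}Y_e$. Changing $b$ by an element of $Y_e$, we get $x=\nu_{n,e}b$. This proves 2.

Assume $\mu=0$. The image $R$ of $\La$ in the endomorphisms of $B_\infty$ is finite over $\Z_p$, so $\om_e\in pR$ for large $e$. For $m>e$ we then have $\om_m\in p\om_eR$, whence $\nu_{m+1,m}\in p(1+\om_eR)$. The elements of $1+\om_eR$ are automorphisms of $B_\infty$ which do not change $b_e$. So in 2 we may replace $\nu_{n,e}$ by $p^{n-e-1}\nu_{e+1,e}$ when $n>e$. Thus $B_n$ has a presentation matrix over $\Z_p$ whose entries are fixed polynomials in $p^{n-e-1}$. For large $n$, each minor is either zero or has a valuation affine in $n$, with integer slope. The elementary divisors are therefore of the form $p^{s_in+a_i}$ with $s_i\in\Z$. By 3 of theorem \ref{CM} each $s_i$ is $0$ or $1$, and by theorem \ref{main} their sum is $\la$. \qed

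For the converse we need to know that universal norms are plentiful.

\begin{lem}\label{univ}
Some non-zero element of $\La$ kills $\Coker(U_\infty\to U_n)$ for all $n$.
\end{lem}
\dem Keep the notations of lemma \ref{embed}. The cohomology sequence of multiplication by $\om_n$ on $\La(1)$ embeds $\Coker(U'_\infty\to U'_n)$ in $H^2(\GC,\La(1))[\om_n]$, and $H^2(\GC,\La(1))$ is finitely generated over $\La$. Let $s$ be the number of places of $K$ above $p$ which split totally in $K_\infty$. The valuations above them give a map $v\colon U'_\infty\to\La^s$. The other places above $p$ are finitely decomposed, so some $\om_e$ sends $\Ker v$ into $U_\infty$. Let $g\neq0$ kill the $\La$-torsion submodules of $H^2(\GC,\La(1))$ and of $\Coker v$.

If $u\in U_n$, then $gu=x_n$ for some $x\in U'_\infty$, and $v(x)=\om_ny$ for some $y\in\La^s$. Hence $gy=v(x')$ for some $x'\in U'_\infty$. The element $\om_e(gx-\om_nx')$ lies in $U_\infty$ and has image $\om_eg^2u$. \qed

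\begin{theo}\label{converse}
Let $K_\infty/K$ be any $\Z_p$-extension. Let $C_n\subset U_n$ be $\La$-submodules of finite index, stable under norms and inclusions. The following are equivalent, where $\mu$ and $\la$ denote the invariants of $B_\infty=U_\infty/C_\infty$.
\begin{enumerate}
\item The family $(C_n)$ is of finite type.
\item $B_\infty$ is torsion and, for some integer $\nu$, $[U_n:C_n]=p^{\mu p^n+\la n+\nu}$ for all large $n$.
\item $B_\infty$ is torsion and $\ord_p[U_n:C_n]=\mu p^n+\la n+O(1)$.
\end{enumerate}
\end{theo}
\dem By theorem \ref{main} we only have to deduce 1 from 3. Let $\widetilde C_n$ be the image of $C_\infty$ in $U_n$, and put $C_n^e=\widetilde C_n+C_{\min(n,e)}$. The family $C^e$ is of finite type, generated by $C_0,\dots,C_e$ and $C_\infty$. It increases with $e$, is contained in $C$, and has inverse limit $C_\infty$.

Since $B_\infty$ is torsion, lemma \ref{univ} gives $g\neq0$ with $gU_n\subset\widetilde C_n$ for all $n$. For large $e$, $g$ is prime to every $\nu_{n,e}$. Then, for $n\geq e$, the module $U_n/C_n^e$ is killed by $g$ and by $[U_e:C_e]\nu_{n,e}$, hence is finite. Theorem \ref{main} gives
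$$\ord_p[U_n:C_n^e]=\mu p^n+\la n+\nu(e)\quad\text{for large }n.$$
The integers $\nu(e)$ do not increase with $e$, and by 3 they are bounded below. Fix $e$ with $\nu(e)$ minimal, and put $B'_n=U_n/C^e_n$. For each $n\geq e$ we have $C^n_m=C^e_m$ when $m$ is large. So $C_n/C_n^e$ lies in the kernel of $B'_n\to B'_m$ for some $m\geq n$.

Let $B^0$ be the maximal finite submodule of $B_\infty$. Take $n$ so large that three conditions hold: 1 of theorem \ref{descent} applies to $C^e$ from level $n$ on, every $\nu_{m,n}$ is prime to the characteristic series of $B_\infty$, and $B^0$ injects into $U_n/C_n$. Let $x\in C_n/C^e_n$. By the first condition, $x$ is the image of some $b\in B_\infty$ with $\nu_{m,n}b\in\nu_{m,n}\Ker(B_\infty\to B'_n)$. We may thus choose $b$ with $\nu_{m,n}b=0$. By the second condition $b\in B^0$. Its image in $U_n/C_n$ is trivial, so $b=0$ by the third. Hence $C_n=C_n^e$ for all $n$ beyond some $n_1\geq e$, and $C=C^{n_1}$ is of finite type. \qed

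\section{Two applications: circular and elliptic units}\label{sappl}

Let $k\subset K$ be $\Q$ or an imaginary quadratic field, and assume that $K_\infty/k$ is abelian. For a non-zero proper ideal $\mG$ of $\mathcal O_k$, let $k(\mG)$ be the ray class field, with the convention $\Q(m)=\Q(\zeta_m)$.

\begin{lem}\label{ft}
Suppose given, for each $\mG$, a $\Gal(k(\mG)/k)$-stable group $\EC_\mG$ of units of $k(\mG)$, such that $\EC_\mG\subset N_{k(\mG\qG)/k(\mG)}\EC_{\mG\qG}$ for every prime $\qG\mid\mG$. Let $C_F\subset U_F$ be generated by the roots of unity of $F$ and by all the $N_{k(\mG)/k(\mG)\cap F}\EC_\mG$. Then $(C_F)$ is of finite type.
\end{lem}
\dem Let $K'$ be generated over $K$ by the $p$-power roots of unity of $K_\infty$. If $K'/K$ is finite, these roots come from the finitely many layers inside $K'$. Otherwise they come from $K$ and from the norm coherent sequences of roots of unity along $K'$.

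Given $\mG$, let $\pG$ be the product of the primes dividing both $\mG$ and $p$, and let $L_\mG=K_\infty\cap\bigcup_jk(\mG\pG^j)$. There are only finitely many fields $L_\mG$. Indeed, by class field theory, $\Gal(K_\infty/L_\mG)$ is generated by some of the inertia groups above $p$ and by subgroups of the other inertia groups. The latter lie in the finite torsion subgroup of $\Gal(K_\infty/k)$.

Every $u_0\in\EC_\mG$ extends to a norm coherent sequence $u=(u_j)$ with $u_j\in\EC_{\mG\pG^j}$. For a layer $F$, let $u(F)$ be the norm of $u_j$ to $F\cap L_\mG$, for large $j$. It lies in $C_F$, and $N_{k(\mG)/k(\mG)\cap F}u_0$ is a product of its conjugates over $k$. So the $u(F)$ and the roots of unity generate $C_F$. Put $L=KL_\mG$. Then $u(F)=u(F\cap L)$. For layers $F\subset F'\subset L$, restriction identifies $\Gal(F'/F)$ with $\Gal(F'\cap L_\mG/F\cap L_\mG)$, so $(u(F))_{F\subset L}$ belongs to $U_L$. \qed

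The first application contains \cite[Theorem 5.3]{Be}.

\begin{theo}\label{circ}
Let $p$ be any prime, $K$ a real abelian field, $K_\infty/K$ its cyclotomic $\Z_p$-extension, and $C_n$ the $p$-completion of Sinnott's circular units. Let $(\mu_1,\la_1)$ and $(\mu_2,\la_2)$ be the invariants of $U_\infty/C_\infty$ and of $\UC_\infty/C_\infty$. There are integers $\nu_1,\nu_2$ such that, for all large $n$,
$$\#(U_n/C_n)=p^{\mu_1p^n+\la_1n+\nu_1},\qquad\#\tor(\UC_n/C_n)=p^{\mu_2p^n+\la_2n+\nu_2}.$$
Theorem \ref{descent} applies to both sequences.
\end{theo}
\dem The circular units of $F$ are the units in the Galois module generated by $-1$ and the numbers $\xi_m=N_{\Q(\zeta_m)/\Q(\zeta_m)\cap F}(1-\zeta_m)$, $m>1$. They have finite index \cite{Si}. If $m$ is not a prime power, $\xi_m$ is a unit. For a fixed prime $l$, all the $\xi_{l^j}$ are norms of a single one, whose divisor is non-zero, Galois invariant and supported above $l$. So the group is that of lemma \ref{ft}, where $\EC_m$ is generated by the conjugates of $1-\zeta_m$ if $m$ is not a prime power, and by their ratios otherwise. The hypothesis of the lemma follows from $N(1-\zeta_{ml})=1-\zeta_m$ for $l\mid m$.

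It remains to identify $\varprojlim\tor(\UC_n/C_n)$, and only here do we use Brumer's theorem that Leopoldt's conjecture holds for abelian fields. It shows that $\UC_n/C_n$ has rank one. Its free quotient is therefore the image of the norm map $\UC_n\to\UC_\Q/\tor\UC_\Q$. By local class field theory these images have trivial intersection. Hence $\varprojlim\tor(\UC_n/C_n)=\UC_\infty/C_\infty$. \qed

For odd $p$, $\tor(\UC_n/C_n)$ is the group $\UC_n^{(0)}/\overline C_n$ of \cite{Be}. Moreover $\mu_1=\mu_2=0$ by \cite[Theorem 6.2]{Be}, so that 3 of theorem \ref{descent} gives the shape of both sequences as abelian groups.

Let now $k$ be imaginary quadratic. Rubin's group of elliptic units of $F$ is generated by the roots of unity and the elements
$$N_{k(\mG)/k(\mG)\cap F}\,\psi(1;\mG,\aG^{-1}\mG)^{\sigma-1},$$
where $\psi$ is Robert's function, $\aG$ is prime to $6\mG$ and $\sigma\in\Gal(F/k)$. We use three standard facts, collected in \cite[\S2]{Vi}. This group has finite index. The divisor of $\psi(1;\mG,\aG^{-1}\mG)$ is Galois invariant. For $\qG\mid\mG$, this number is the norm of a power of $\psi(1;\mG\qG,\aG^{-1}\mG\qG)$.

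Let $C_F$ be the $p$-completion of this group. When $d=1$ and $K$ contains the Hilbert class field of $k$, Oukhaba \cite{Ou} proved that there are integers $\mu_\infty$ and $\nu_\infty$ such that
\begin{equation}\label{ouk}
[U_n:C_n]=p^{\mu_\infty p^n+\nu_\infty}\,\#X_n\quad\text{for all large }n.
\end{equation}

\begin{theo}\label{ell}
Let $p$ be any prime, split or not in $k$, and let $K_\infty/K$ be any $\Z_p$- or $\Z_p^2$-extension which is abelian over $k$.
\begin{enumerate}
\item The groups $U_n/C_n$ satisfy {\rm(I)}, with the invariants of $U_\infty/C_\infty$. If $d=1$, theorem \ref{descent} applies to them.
\item If $d=1$ and $K$ contains the Hilbert class field of $k$, then
$$\la(U_\infty/C_\infty)=\la(X_\infty),\qquad\mu(U_\infty/C_\infty)=\mu(X_\infty)+\mu_\infty.$$
\end{enumerate}
\end{theo}
\dem Apply lemma \ref{ft} to the groups $\EC_\mG$ generated by the $\psi(1;\mG,\aG^{-1}\mG)^{\sigma-1}$, $\sigma\in\Gal(k(\mG)/k)$. Then 1 follows from theorem \ref{main}. For 2, insert 1 and Iwasawa's formula for $\#X_n$ in (\ref{ouk}), and compare coefficients. \qed

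\begin{itemize}
\item[]{\it Remark:} The same comparison is available over any number field, whether or not a Main Conjecture is known. If a family of finite type and finite index satisfies $\ord_p[U_n:C_n]-\ord_p\#X_n=o(np^{(d-1)n})$, then $U_\infty/C_\infty$ and $X_\infty$ have the same invariants $\mu$ and $\la$.
\end{itemize}

\end{document}
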